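\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Bilipschitz Maps on Non-Conformally Flat Spheres Without Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Prywes and Yang bounded the bilipschitz distance from a metric on $S^4$ to the round metric in terms of its $Q$-curvature and Weyl tensor, using a quasiconformal flow followed by the Ricci flow. We give a short proof that uses neither flow. Both halves of the map come from one elementary criterion: a matrix field that is nearly constant on average along chord-arc loops is uniformly close to the derivative of a diffeomorphism. Our bound is linear in the $L^2$-norm of the Weyl tensor. The original statement has the square of this norm. We show that this needs correction and that the linear bound is optimal.
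\end{abstract}
\maketitle

\section{Introduction}

A homeomorphism $f$ between metric spaces is $L$-bilipschitz if $f$ and $f^{-1}$ are both $L$-Lipschitz. Any two smooth metrics on $S^4$ are related by such a map, and the problem is to say how close to $1$ the constant $L$ can be. Chang, Prywes and Yang \cite{CPY} gave an answer in terms of curvature integrals. This paper contains a simpler proof of their theorem.

Let $g_c$ be the metric of the unit sphere $S^4\subset\bR^5$ and let $V=8\pi^2/3$ be its volume. We call a metric \emph{normalized} if its volume is $V$. Some such convention is needed because of scaling, and one is made in the proofs of \cite{CPY}. A \emph{Yamabe metric} is a metric that attains the Yamabe constant
\[
Y([g])=\inf_{\hat g=e^{2w}g}\operatorname{vol}(\hat g)^{-1/2}\int_{S^4}R_{\hat g}\,dv_{\hat g}.
\]
The first theorem compares two metrics in one conformal class.

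\begin{theorem}\label{thm-Q}
Let $g_0$ and $g=e^{2w}g_0$ be normalized metrics on $S^4$ with $Y([g])\ge0$ and $\int Q_g\,dv_g\ge0$. There are $\epsilon_1,C_1>0$, depending only on $g_0$, such that if
\[
\alpha=\int_{S^4}|Q_ge^{4w}-Q_{g_0}|\,dv_0<\epsilon_1,
\]
then there is a $(1+C_1\alpha)$-bilipschitz diffeomorphism from $(S^4,g)$ to $(S^4,g_0)$.
\end{theorem}

The second compares a Yamabe metric with the round one.

\begin{theorem}\label{thm-W}
There is an absolute constant $\epsilon_2>0$ with the following property. Let $g_0$ be a normalized Yamabe metric on $S^4$ with positive scalar curvature, Weyl tensor $W$ and Bach tensor $B$, and put
\[
\beta=\int_{S^4}|W|^2dv_0,\qquad \gamma=\int_{S^4}|B|^2dv_0 .
\]
If $\beta<\epsilon_2$, then there is a $(1+C_2\sqrt\beta)$-bilipschitz map from $(S^4,g_0)$ to $(S^4,g_c)$, where $C_2$ depends only on an upper bound for $\gamma$.
\end{theorem}

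Fix a normalized Yamabe metric $g_0$ in each conformal class, so that a constant depending on $g_0$ depends only on the class. Decrease $\epsilon_1$ so that $C_1\epsilon_1\le1$. Composing the two maps and doubling $C_2$ gives the main theorem.

\begin{theorem}[Main Theorem]\label{thm-main}
Let $g=e^{2w}g_0$ be a normalized metric on $S^4$ with $Y([g])>0$ and $\int Q_g\,dv_g\ge0$, where $g_0$ is the Yamabe metric of its class. If $\alpha<\epsilon_1$ and $\beta=\int|W_g|^2dv_g<\epsilon_2$, then there is an $L$-bilipschitz map from $(S^4,g)$ to $(S^4,g_c)$ with
\[
L\le 1+C_1\alpha+C_2\sqrt\beta .
\]
Here $\epsilon_2$ is absolute, $\epsilon_1$ and $C_1$ depend only on the conformal class, and $C_2$ depends only on the $L^2$-norm of the Bach tensor of $g_0$.
\end{theorem}

These are Theorems 1.1--1.3 of \cite{CPY}, with one correction. The last term is printed there as $C_2\beta$, and as $C'\gamma\beta$ in Theorem 1.2. \emph{That bound is false, so we do not prove it.} In Section \ref{sec-sharp} we construct Yamabe metrics with $\alpha=0$, $\gamma\sim1$ and $\beta\to0$ for which every map has $L\ge1+c\sqrt\beta$. Thus no higher power of $\beta$ is possible, for any $C_2$ that is a locally bounded function of $\gamma\in(0,\infty)$. The discrepancy comes from roots omitted in \cite[Section 5]{CPY}. With the roots restored, the argument given there yields $\log L_2\le C(\beta\gamma)^{1/4}$ for the constant $L_2$ in Theorem \ref{thm-W}. We obtain the optimal power of $\beta$, although our $C_2$ is not explicit.

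For surfaces, bilipschitz parametrizations under an integral curvature bound are due to Fu \cite{Fu} and to Bonk and Lang \cite{BL}. Bonk, Heinonen and Saksman \cite{BHS} treated conformally flat metrics in higher dimensions by flowing along vector fields built from logarithmic potentials. The proof of Theorem \ref{thm-Q} in \cite{CPY} carries that method to a curved background. It needs flows of nonsmooth vector fields, quasisymmetry estimates, an iteration in time and weak convergence of Jacobians. The proof of Theorem \ref{thm-W} in \cite{CPY} rests on the Ricci flow estimates of Chang and Chen \cite{CC}.

We prescribe the derivative of the map instead. For Theorem \ref{thm-Q} we would like to have $df=e^w\,dx$. This $\bR^5$-valued form is not closed. However, its integral over any loop is at most $C\alpha$ times the $g$-length of the loop, and that suffices to produce an approximate primitive. The same construction straightens any metric that is close to $g_c$ in $W^{1,4}$ and uniformly comparable to it. For Theorem \ref{thm-W}, five eigenfunctions of the Laplacian put $g_0$ in this position.

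Several ingredients have close precedents. The loop estimate is a weighted relative of the circulation inequality of Bourgain, Brezis and Mironescu \cite{BBM}. Reducing to well-distributed loops by cutting along chords is the idea of the surgery lemma of Hernandez and Spector \cite{HS}. Defining a primitive by an infimum over paths is the familiar construction of the Ma\~n\'e potential. Heinonen and Keith \cite{HK}, following Sullivan, obtained bilipschitz charts from coframes under other hypotheses. Our use of Jensen's inequality is that of Brezis and Merle \cite{BM}, and eigenfunction maps to the sphere are standard in pinching problems \cite{Pe99}. The use of the Bach tensor to gain integrability comes from \cite{CPY}, and we reprove what we need.

Apart from textbook material, the proof of Theorem \ref{thm-main} quotes two results. One is the description of the Green's function of the Paneitz operator, which \cite{CPY} also uses. The other is the Cheeger--Gromov compactness theorem for $L^p$ curvature bounds, which gives convergence but no rate.

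Section \ref{sec-prelim} contains the integration criterion, and Section \ref{sec-Q} deduces Theorem \ref{thm-Q}. Sections \ref{sec-prelimW} and \ref{sec-W} prove Theorem \ref{thm-W}. Section \ref{sec-sharp} contains the examples and is not used in the proofs.

\subsection{Notation}
The symbols $d$ and $ds$ denote round distance and arclength. Curves are Lipschitz, $\fint$ denotes an average, and $\|A\|$ is the operator norm of a matrix. We write $R$, $E$ and $\Rm$ for the scalar curvature, the traceless Ricci tensor and the curvature tensor. The tensor $Z$ is $\Rm$ minus the curvature tensor of constant sectional curvature $1$. A contraction of two tensors is written $S*T$. The positive constants $c$ and $C$ may change from line to line.

\section{Preliminaries}\label{sec-prelim}

\subsection{Chord-Arc Loops}

\begin{definition}
A curve $\sigma$ in $S^4$, parametrized by arclength, is \emph{chord-arc} if $d(\sigma(s),\sigma(t))\ge|s-t|/2$ for all $s,t$. A \emph{digon} is a nonconstant closed curve that consists of a chord-arc curve followed by a minimizing geodesic.
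\end{definition}

Great circles are digons. We need only one estimate for digons.

\begin{lemma}\label{lem-digon}
If $\Gamma$ is a digon of length $\ell$ and $y\in S^4$, then
\[
\fint_\Gamma\Big(\frac{\ell}{d(x,y)}\Big)^{1/2}ds(x)\le16 .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be either side of $\Gamma$, and let $\sigma(s_0)$ be a point of $\sigma$ nearest to $y$. Then $d(\sigma(s),y)\ge\frac12d(\sigma(s),\sigma(s_0))\ge\frac14|s-s_0|$. Hence $\int_\sigma d(x,y)^{-1/2}ds\le8\sqrt\ell$.
\end{proof}

\subsection{Integrating a Matrix Field}

\begin{prop}\label{prop-int}
There are absolute constants $\delta_0,C>0$ for which the following holds. Let $T\colon S^4\to\bR^{5\times5}$ be continuous, with $\rho=\|T\|>0$. Assume that $T(x)$ maps $T_xS^4$ to itself and that $|TX|\ge\rho|X|/2$ for tangent vectors $X$. Let $0<\delta\le\delta_0$, and suppose that for every digon $\Gamma$ there is a constant matrix $A$ with
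\begin{equation}\label{eq-osc}
\fint_\Gamma\|T-A\|\,ds\le\delta\|A\|,
\end{equation}
where $A=I$ if $\Gamma$ is a great circle. Then there is a diffeomorphism $f$ of $S^4$ such that
\[
|f(x)-x|\le C\delta,\qquad |df(X)-TX|\le C\delta|TX|\quad\text{for all }x\in S^4,\ X\in T_xS^4 .
\]
\end{prop}

\begin{proof}
Put $K=4\delta<1/3$. Let $\omega$ be one of the five components of the form $T\,dx$, and define the action of a curve $\sigma$ by
\[
\cA(\sigma)=\int_\sigma\omega+K\int_\sigma\rho\,ds .
\]

\emph{Step 1: closed curves have nonnegative action.}
Suppose that some closed curve has negative action. Among closed curves of no greater length, choose one of least action and call it $\Gamma$. It exists by the Arzel\`a--Ascoli theorem. Indeed, under uniform convergence with bounded length, the first term of $\cA$ is continuous and the second is lower semicontinuous.

Call a subarc of $\Gamma$ of length $a>0$ \emph{slack} if its endpoints are at distance at most $a/2$. The whole of $\Gamma$ is slack. For a slack subarc $\sigma$, let $\tau$ be a minimizing geodesic with the same initial and final points, and let $\Sigma$ be the loop formed by $\sigma$ and $\tau$. We can choose $\sigma$ so that \eqref{eq-osc} holds on $\Sigma$ for some $A$. If there are arbitrarily short slack subarcs, this follows from the continuity of $T$. Otherwise there is a shortest slack subarc. It is chord-arc because none of its proper subarcs is slack, and so $\Sigma$ is a digon. In both cases $A\ne0$, since $\rho>0$.

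The exact form $A\,dx$ has the same integral over $\sigma$ and $\tau$. The length of $\tau$ is at most $a/2$, and $|\rho-\|A\||\le\|T-A\|$. Therefore
\[
\cA(\sigma)-\cA(\tau)\ge K\|A\|\frac a2-(1+K)\int_\Sigma\|T-A\|\,ds
\ge\Big(2-\frac32(1+K)\Big)\delta a\|A\|>0 .
\]
Replacing $\sigma$ by $\tau$ reduces both the length and the action of $\Gamma$, which is a contradiction.

\emph{Step 2: an approximate primitive.}
Fix $o\in S^4$ and let $\phi(x)$ be the infimum of $\cA$ over curves from $o$ to $x$. By Step 1 it is finite, since each such curve can be closed up by one fixed curve from $x$ to $o$. For any geodesic $\tau$ from $x$ to $y$ we have $\phi(y)-\phi(x)\le\cA(\tau)$. So $\phi$ is Lipschitz, and $d\phi(X)\le\omega(X)+K\rho|X|$ wherever $\phi$ is differentiable. Taking $\pm X$ gives $|d\phi-\omega|\le K\rho$ almost everywhere.

Since $\omega$ and $\rho>0$ are continuous, mollifying $\phi$ over rotations near the identity gives a smooth function with $|d\phi-\omega|\le2K\rho$. The five functions so obtained form a smooth map $F\colon S^4\to\bR^5$ with
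\begin{equation}\label{eq-F}
|dF(X)-TX|\le C\delta\rho|X| .
\end{equation}

\emph{Step 3: projection to the sphere.}
Translate $F$ so that $F(o)=o$. Integrating along a great circle $\Gamma$ through $o$ and $x$ gives
\[
|F(x)-x|\le\int_\Gamma\big(\|T-I\|+C\delta\rho\big)\,ds\le C\delta .
\]
Let $f=F/|F|$. The derivative of $y\mapsto y/|y|$ at $F(x)$ is within $C\delta$ of the orthogonal projection onto $T_xS^4$, and this projection fixes $TX$. The two estimates for $f$ now follow from \eqref{eq-F} and $\rho|X|\le2|TX|$. For small $\delta_0$ they show that $f$ is a local diffeomorphism. It is therefore a covering of $S^4$, and hence a diffeomorphism.
\end{proof}

\subsection{The Green's Function}
The Paneitz operator $P$ of $g_0$ satisfies
\begin{equation}\label{eq-Q}
Pw=2(Q_ge^{4w}-Q_{g_0}),\qquad g=e^{2w}g_0 .
\end{equation}
If $Y([g_0])\ge0$ and the conformal invariant $\int Q\,dv$ is nonnegative, then $\ker P$ consists of the constants \cite[Theorem A]{Gu}. In that case $P$ has a Green's function $G$, and for every smooth $w$ with mean $\bar w$,
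\begin{equation}\label{eq-green}
w(x)=\bar w+\int_{S^4}G(x,y)Pw(y)\,dv_0(y),\qquad
\Big|G(x,y)-\frac1{8\pi^2}\log\frac1{d(x,y)}\Big|\le C(g_0).
\end{equation}
See \cite{CY} or \cite[Section 2]{Ma}. We may use the round distance here because it is comparable to the distance of $g_0$.

\section{Proof of Theorem \ref{thm-Q}}\label{sec-Q}

We apply Proposition \ref{prop-int} to $T=e^wI$. Constants in this section depend only on $g_0$. If $\alpha=0$, then $w=0$, so assume $\alpha>0$. By \eqref{eq-Q} and \eqref{eq-green}, there is a signed measure $\mu$ of total variation $\|\mu\|=\alpha/(4\pi^2)$ such that
\[
w(x)=\bar w+\int\log\frac1{d(x,y)}\,d\mu(y)+O(\alpha).
\]
Let $\Gamma$ be a digon of length $\ell$, choose $x_0\in\Gamma$, and put
\[
c_\Gamma=\bar w+\int\log\frac1{\ell+d(x_0,y)}\,d\mu(y).
\]
For $x\in\Gamma$ we have $d(x,y)\le\ell+d(x_0,y)\le2\ell+d(x,y)$. Let $\nu=|\mu|/\|\mu\|$ and let $\kappa=C\alpha$ with $C$ large. Then
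\[
\frac{|w(x)-c_\Gamma|}{\kappa}\le1+\int\frac12\log\Big(1+\frac{2\ell}{d(x,y)}\Big)d\nu(y).
\]
Jensen's inequality and Lemma \ref{lem-digon} give
\[
\fint_\Gamma e^{|w-c_\Gamma|/\kappa}ds\le e\int\fint_\Gamma\Big(1+\frac{2\ell}{d(x,y)}\Big)^{1/2}ds(x)\,d\nu(y)\le C .
\]
By convexity, $|e^{pt}-1|\le p\kappa e^{|t|/\kappa}$ whenever $0<p\kappa\le1$. Hence, for small $\epsilon_1$,
\begin{equation}\label{eq-exp}
\fint_\Gamma|e^{p(w-c_\Gamma)}-1|\,ds\le C\alpha,\qquad p=1,4 .
\end{equation}

If $\Gamma$ is a great circle, then $c_\Gamma=\bar w+O(\alpha)$, so \eqref{eq-exp} holds with $\bar w$ in place of $c_\Gamma$. Average the case $p=4$ over all great circles. Since $dv_0\le C\,dv_{g_c}$, we get $\int|e^{4(w-\bar w)}-1|\,dv_0\le C\alpha$. The volumes of $g$ and $g_0$ agree, so $\bar w=O(\alpha)$. Thus on great circles \eqref{eq-exp} also holds with $0$ in place of $c_\Gamma$.

The case $p=1$ is now \eqref{eq-osc}, with $A=e^{c_\Gamma}I$ and $\delta=C\alpha$. We obtain a diffeomorphism $f$ with $|f(x)-x|\le C\alpha$ and $|df(X)-e^wX|\le C\alpha e^w|X|$. As $g_0$ is smooth, it follows that
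\[
|df(X)|_{g_0}=(1+O(\alpha))\,e^w|X|_{g_0}=(1+O(\alpha))\,|X|_g .
\]
This proves the theorem. \qed

\section{Preliminaries for Theorem \ref{thm-W}}\label{sec-prelimW}

We begin with a second application of Proposition \ref{prop-int}. Its point is that $W^{1,4}$ does not embed in $L^\infty$, so the identity map would not give the stated bound.

\begin{lemma}\label{lem-W14}
Let $g$ be a smooth metric on $S^4$ with $\frac12g_c\le g\le\frac32g_c$. If $\eta=\|g-g_c\|_{W^{1,4}(g_c)}$ is less than an absolute constant, then there is a $(1+C\eta)$-bilipschitz diffeomorphism from $(S^4,g)$ to $(S^4,g_c)$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $T(x)$ be the positive symmetric matrix with $T(x)x=x$ and $|TX|=|X|_g$ for $X\in T_xS^4$. Its eigenvalues lie in $[\sqrt{1/2},\sqrt{3/2}]$, and $\|T-I\|_{W^{1,4}}\le C\eta$.

Let $\Gamma$ be a digon of length $\ell$. If $\ell\le1$, let $D$ be a ball of radius $\ell$ centered on $\Gamma$. Otherwise let $D=S^4$. Let $A$ be the mean of $T$ over $D$, so that $\|A\|\ge\sqrt{1/2}$. For $x\in\Gamma$, the usual potential estimate \cite[Lemma 7.16]{GT} and H\"older's inequality give
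\[
\|T(x)-A\|\le C\int_D\frac{|\nabla T(y)|}{d(x,y)^3}\,dy
\le C\Big(\int_{S^4}|\nabla T(y)|^4\Big(\frac{\ell}{d(x,y)}\Big)^{1/2}dy\Big)^{1/4}.
\]
Here we wrote $d^{-3}=d^{-1/8}d^{-23/8}$ and used $\int_Dd(x,y)^{-23/6}dy\le C\ell^{1/6}$. By Lemma \ref{lem-digon}, $\fint_\Gamma\|T-A\|\,ds\le C\eta$. For a great circle, $D=S^4$ and $\|A-I\|\le C\eta$, so we may replace $A$ by $I$. Now apply Proposition \ref{prop-int}.
\end{proof}

The next lemma fixes $\epsilon_2$.

\begin{lemma}\label{lem-curv}
If $\epsilon_2$ is small, every metric $g_0$ in Theorem \ref{thm-W} satisfies the following, with absolute constants:
\begin{enumerate}
\item[(i)] $0\le12-R\le C\beta$ and $\|Z\|_2\le C\sqrt\beta$;
\item[(ii)] $\|S\|_4^2\le C(\|\nabla S\|_2^2+\|S\|_2^2)$ for every tensor field $S$;
\item[(iii)] every ball of radius $r\le1$ has volume at least $cr^4$;
\item[(iv)] $\|Z\|_4^2\le C(\beta+\sqrt{\beta\gamma})$.
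\end{enumerate}
\end{lemma}

\begin{proof}
With $|W|$ the norm of $W$ as an operator on $2$-forms, the Chern--Gauss--Bonnet formula reads
\[
\frac12\|E\|_2^2+\frac V{24}(144-R^2)=\beta .
\]
Aubin's inequality $Y([g_0])\le Y([g_c])$ says that $R\le12$, so both terms on the left are nonnegative. Since $R>0$, this gives (i). The definition of $Y([g_0])=R\sqrt V$, applied to $|S|$, gives (ii). The volume bound (iii) is a standard consequence of (ii); see \cite[Lemma 2.2]{He}.

Because $R$ is constant, $B=-\frac12\Delta E+\Rm*E$ (see \cite[p.~717]{CGY}). Pairing with $E$ gives
\[
\|\nabla E\|_2^2\le2\|B\|_2\|E\|_2+C\int|\Rm||E|^2 .
\]
View $Z$ as a $2$-form with values in $2$-forms. The second Bianchi identity shows that it is closed and that $|\diver Z|\le C|\nabla E|$. So the Weitzenb\"ock formula gives $\|\nabla Z\|_2^2\le C\|\nabla E\|_2^2+C\int|\Rm||Z|^2$. We have $|\Rm|\le C+|Z|$ and $|E|\le C|Z|$. Hence, by (ii),
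\[
\|Z\|_4^2\le C\big(\sqrt\gamma\,\|Z\|_2+\|Z\|_2^2+\|Z\|_2\|Z\|_4^2\big).
\]
By (i), the last term can be absorbed on the left, and (iv) follows.
\end{proof}

Finally, we state the compactness theorem in the case we need. See \cite[Theorem 5.4]{Pe97}, the convergence theory in that survey, and \cite{Ya}.

\begin{theorem}\label{thm-cpt}
Let $(M_j,g_j)$ be closed connected $4$-manifolds with uniformly bounded volume and $\|\Rm\|_4$. Suppose that all balls of radius $r\le1$ have volume at least $cr^4$, with $c$ independent of $j$. Then, along a subsequence, there are a closed manifold $M$ and $C^{1,1/2}$ diffeomorphisms $M\to M_j$ under which $g_j$ converges in $C^{1/2}$ to a Riemannian metric $g_\infty$. In suitable harmonic charts, the coefficients converge weakly in $W^{2,4}$.
\end{theorem}

\section{Proof of Theorem \ref{thm-W}}\label{sec-W}

\emph{Step 1: reduction to metrics near $g_c$.}
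Suppose that the theorem fails. Then there are metrics $g_j$ satisfying its hypotheses, with $\gamma_j$ bounded, that admit no $(1+j\sqrt{\beta_j})$-bilipschitz map to $(S^4,g_c)$. By Lemma \ref{lem-curv}, Theorem \ref{thm-cpt} applies to them. The limit is a continuous metric on a manifold diffeomorphic to $S^4$, so the $g_j$ are uniformly bilipschitz equivalent to $g_c$. This forces $\beta_j\to0$.

Hence $Z\to0$ in $L^2$, and $g_\infty$ has constant curvature $1$ in the weak sense. It is smooth in harmonic coordinates, by regularity for the Einstein equation, and so it is the round metric. We may therefore assume that $g_j\to g_c$ in $C^{1/2}$.

Write $g=g_j$ and $z=\sqrt{\beta_j}$. We will construct a $(1+Cz)$-bilipschitz map for large $j$, with $C$ independent of $j$, and this is a contradiction. The computations below take place on the smooth manifold $(S^4,g)$.

\emph{Step 2: eigenfunctions.}
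By the min-max principle, the first five positive eigenvalues $\lambda_1,\dots,\lambda_5$ of $-\Delta_g$ tend to $4$. Choose orthogonal eigenfunctions $u_i$ with $(1+\lambda_i)\fint u_i^2=1$. By the Schauder estimates for equations in divergence form \cite[Theorem 8.32]{GT}, a subsequence of the maps $u=(u_1,\dots,u_5)$ converges in $C^1$. The limit is the inclusion $S^4\subset\bR^5$ followed by an orthogonal map. We claim that
\begin{equation}\label{eq-hess}
\|H_i\|_4\le Cz,\qquad\text{where }H_i=\nabla^2u_i+u_ig .
\end{equation}

Fix $i$, and write $\phi=u_i$ and $\lambda=\lambda_i$. Let $S=\nabla^2\phi+\frac\lambda4\phi g$, which is traceless. The Ricci identity gives
\[
D_{klm}:=\nabla_kS_{lm}-\nabla_lS_{km}
=\Big(\frac\lambda4-1\Big)(\phi_kg_{lm}-\phi_lg_{km})+(Z*\nabla\phi)_{klm}.
\]
Thus $\|D\|_2\le C(|\lambda-4|+z)$. The same bound holds for $\diver S$, which is a trace of $D$. Integrating by parts and commuting derivatives,
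\[
\int|\nabla S|^2+4|S|^2=\int\frac12|D|^2+|\diver S|^2+Z*S*S .
\]
The integral of the last term is at most $Cz\|S\|_4^2$, and Lemma \ref{lem-curv}(ii) lets us absorb it. So $\|S\|_4\le C(|\lambda-4|+z)$. On the other hand, Bochner's formula gives
\[
\int|S|^2=\frac34\lambda(\lambda-4)\int\phi^2+\int Z*\nabla\phi*\nabla\phi .
\]
Hence $|\lambda-4|\le C(z+|\lambda-4|^2)$. Since $\lambda\to4$, we conclude that $|\lambda-4|\le Cz$, and \eqref{eq-hess} follows.

\emph{Step 3: the map.}
Consider the $5\times5$ matrix $\Theta_{ik}=\langle\nabla u_i,\nabla u_k\rangle+u_iu_k$. Its mean is $I$, it tends to $I$ uniformly, and
\[
d\Theta_{ik}=H_i(\nabla u_k,\cdot)+H_k(\nabla u_i,\cdot).
\]
By \eqref{eq-hess} and the Poincar\'e inequality, $\|\Theta-I\|_4\le Cz$.

Now $\Theta=\Psi\Psi^*$, where $\Psi\colon T_xS^4\oplus\bR\to\bR^5$ is the map $\Psi(X,t)=du(X)+tu$. The operator $\Psi^*\Psi$ has the same eigenvalues as $\Theta$, and the blocks of $\Psi^*\Psi-I$ are
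\[
a_2=\sum du_i\otimes du_i-g,\qquad a_1=\sum u_i\,du_i,\qquad a_0=|u|^2-1 .
\]
These therefore tend to $0$ uniformly and are $O(z)$ in $L^4$. They are also $O(z)$ in $W^{1,4}$, because
\[
da_0=2a_1,\qquad \nabla a_1=a_2-a_0g+\sum u_iH_i,\qquad |\nabla a_2|\le C\Big(|a_1|+\sum|H_i|\Big).
\]
The map $v=u/|u|$ into $S^4$ satisfies
\[
v^*g_c=\frac{g+a_2}{1+a_0}-\frac{a_1\otimes a_1}{(1+a_0)^2}.
\]
Thus $v^*g_c-g$ tends to $0$ uniformly and is $O(z)$ in $W^{1,4}(g)$. In particular, $v$ is a local diffeomorphism, and hence a diffeomorphism.

The connections of $g$ and $v^*g_c$ differ by $O(|\nabla(v^*g_c)|)$, so the same estimate holds in $W^{1,4}(v^*g_c)$. That is, $\|v_*g-g_c\|_{W^{1,4}(g_c)}\le Cz$. Lemma \ref{lem-W14}, applied to $v_*g$, gives the required map. This proves Theorem \ref{thm-W}, and with it Theorem \ref{thm-main}. \qed

\section{The Power of $\beta$}\label{sec-sharp}

This section justifies the correction made in the introduction. The metrics below satisfy the hypotheses of Theorem \ref{thm-main} with $\alpha=0$. Their total $Q$-curvature is positive by the Chern--Gauss--Bonnet formula.

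\begin{prop}
For small $t>0$ there are normalized Yamabe metrics $\hat g_t$ on $S^4$ with positive scalar curvature, $\beta\le Ct^2$ and $c\le\gamma\le C$, such that every $L$-bilipschitz map from $(S^4,\hat g_t)$ to $(S^4,g_c)$ has $L\ge1+ct$.
\end{prop}

\begin{proof}
Let $h\ne0$ be a symmetric $2$-tensor that is traceless and divergence-free for $g_c$. Choose smooth metrics $g_t=g_c+th+O(t^3)$, with the error measured in $C^3$, such that $\|B_{g_t}\|_2=1$. This is possible because $B$ is of fourth order in the metric. In a stereographic chart, it suffices to add to $g_c+th$ a suitable bounded multiple of $N^{-4}\chi(x)\cos(Nx^1)\,dx^2dx^3$, where $\chi$ is a cutoff and $N$ is large. Let $\hat g_t=u_t^2g_t$ be a normalized Yamabe metric. Then $\beta=O(t^2)$ and $\gamma=\int u_t^{-4}|B_{g_t}|^2dv_{g_t}$.

We first show that $u_t$ does not concentrate. Put
\[
J(g,u)=\int(6|\nabla u|^2+R_gu^2)\,dv_g-Y([g_c])\Big(\int u^4dv_g\Big)^{1/2}.
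\]
The second variation of the normalized total scalar curvature at $g_c$ is negative in the direction $h$ \cite[Theorem 4.60]{Be}. So $Y([g_t])\le Y([g_c])-ct^2$, which means that
\begin{equation}\label{eq-neg}
J(g_t,u_t)\le-ct^2 .
\end{equation}
In particular, $u_t$ is bounded in $W^{1,2}$.

Let $\cU$ be the set of positive functions $U$ for which $U^2g_c$ has constant curvature, and let $e(u)$ be the $W^{1,2}$-distance from $u$ to $\cU$. The theorem of Bianchi and Egnell \cite{BE} states that $J(g_c,u)\ge c\,e(u)^2$ for positive $u$. Suppose that $k$ is bounded in $C^2$, that $u>0$ is bounded in $W^{1,2}$, and that $\|u\|_4\ge c$. Taylor's formula gives
\[
J(g_c+tk,u)=J(g_c,u)+tJ'(u)+O(t^2m^2),\qquad m^2=\int|k|(|\nabla u|^2+u^4)+u^2 .
\]
The term $J'$ vanishes on $\cU$, because round metrics are critical for the normalized total scalar curvature. Comparing $u$ with a nearest element of $\cU$ and using H\"older's inequality, we get $|J'(u)|\le Ce(u)(m+e(u))$. For small $t$ it follows that
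\begin{equation}\label{eq-lower}
J(g_c+tk,u)\ge c\,e(u)^2-Ct^2m^2 .
\end{equation}

By \eqref{eq-neg} and \eqref{eq-lower}, there are $U_t\in\cU$ with $\|u_t-U_t\|_{W^{1,2}}\le Ct$. We may scale them so that $\bar g_t=U_t^2g_c$ is normalized. Suppose that $U_t$ leaves every compact subset of $\cU$ along a sequence $t\to0$. Along a subsequence, $\|u_t\|_2\to0$ and $|\nabla u_t|^2+u_t^4$ concentrates at one point $p$. Choose a vector field $X$ with $\mathcal L_Xg_c=h$ at $p$, and pull back $g_t$ and $u_t$ by its flow for time $-t$. The metric becomes $g_c+tk_t$, where $k_t$ converges in $C^2$ to a tensor that vanishes at $p$. Then $m\to0$, and \eqref{eq-lower} contradicts \eqref{eq-neg}.

So the $U_t$ stay in a compact subset of $\cU$, and the $u_t$ are precompact in $W^{1,2}$ as $t\to0$. Standard regularity for the Yamabe equation then bounds $u_t$ uniformly. The equations satisfied by $u_t$ and $U_t$ have coefficients that differ by $O(t)$, so linear elliptic estimates give $\|u_t-U_t\|_\infty\le Ct$. Hence $c\le\gamma\le C$, and $\hat g_t=\bar g_t+O(t)$ uniformly.

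Now let $f\colon(S^4,\hat g_t)\to(S^4,\bar g_t)$ be $L$-bilipschitz, and assume as we may that $L\le1+t$. Identify $(S^4,\bar g_t)$ with the unit sphere, so that $f$ is a $(1+Ct)$-bilipschitz map of that sphere. We use the rigidity estimate of \cite[Theorem 3.1]{FJM}: on a ball, the $L^2$-distance from $\nabla F$ to some fixed rotation is at most $C\|\operatorname{dist}(\nabla F,SO(5))\|_2$. Apply it to the extension of $f$ to $\bR^5$ that is homogeneous of degree one, after a reflection if necessary. Up to an isometry, we find that $f(x)=x+\xi(x)$ with $\|\xi\|_{W^{1,2}}\le Ct$.

The tensor $\tau=U_t^{-2}h$ is traceless and divergence-free for $\bar g_t$. The part of $f^*\bar g_t$ that is linear in $\xi$ is a Lie derivative of $\bar g_t$ plus a function times $\bar g_t$, and so it is $L^2$-orthogonal to $\tau$. Therefore, with respect to $\bar g_t$,
\[
\int\langle f^*\bar g_t,\tau\rangle=O(t^2),\qquad\text{whereas}\qquad\int\langle\hat g_t,\tau\rangle\ge ct .
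\]
Since $|f^*\bar g_t-\hat g_t|\le C(L-1)$ almost everywhere, we conclude that $L-1\ge ct$.
\end{proof}

\end{document}
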